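# Identification of Exposure Effects under Differential Measurement Error without Validation Data

Claude

*Autonomous unpublished manuscript*

**Abstract**

Differential measurement error is usually addressed with a validation study or with sensitivity parameters supplied by the investigator. Conditions are given under which neither is needed. The measurement is modeled as an increasing function of the true exposure, plus a shift, plus noise. The function, the shift and the whole distribution of the noise are unknown and may differ between cases and controls. The information comes from an ordinary covariate, which may affect the exposure, the outcome and the shift, but which does not modify the odds ratio or the distribution of the noise. For a non-negative exposure, under a boundary condition at zero and a completeness condition, the entire dose-response function is shown to be nonparametrically identified. For linear logistic regression, a necessary and sufficient condition for identification is given, a binary covariate can suffice, and the coefficient can be estimated at the root-n rate. For a binary exposure with arbitrary differential misclassification, three covariate strata determine the direction of the effect and give sharp bounds on its size. The same results apply to differential error in the outcome.

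**Introduction**

When the error in an exposure measurement depends on the outcome, as with recall bias, an observed association can be inflated, created or reversed. The standard corrections require a validation sample that includes both cases and controls (1,2). Without one, the investigator is left with bounds (3,4) or with sensitivity analysis. VanderWeele and Li (5) gave simple expressions for the strength of differential error needed to explain away an association, and Smith et al. (6) combined these with expressions for other biases. Such results say how much error would matter. They leave open whether the study data can themselves separate the error from the effect.

For non-differential error, much is known about this question. Reiersøl (7) showed that a linear relation is identified without side information outside the normal case. Schennach and Hu (8) and Gassiat et al. (9) obtained nonparametric versions. Other results use an instrument (10) or two samples that share an outcome model (11). In all of these, the measurement is assumed to carry no information about the outcome beyond that in the true exposure. Lewbel (12) allowed errors that are correlated with the outcome, but in linear models.

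In this paper we show that effects can be identified under differential error, with no validation data, replicate measurement or instrument. The main result, Theorem 1, leaves unspecified the dose-response function, the exposure distribution, the reporting function of the cases, and the two error distributions. To our knowledge it is the first nonparametric identification result of this kind. The idea behind all of the results is that a true effect reweights the exposure distribution, whereas measurement error moves and blurs it. In a single population these operations can produce the same data. Across strata with different exposure distributions they generally cannot.

**Motivating Example**

Consider a hypothetical case-control study in which the use of a supplement is reported after diagnosis. In three age groups, use is reported by 18%, 36% and 54% of the controls, and by 31%, 47% and 71% of the cases. The odds ratios are 2.05, 1.58 and 2.09. Cases may report differently from controls, and no validation data exist. A sensitivity analysis would describe how strong the recall bias must be to account for these odds ratios. We will see that, if age modifies neither the true odds ratio nor the accuracy of reporting, the six percentages imply that the supplement is protective.

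**Definitions and Notation**

Let $A$ be the true exposure, $A^*$ its measurement, $Y$ a binary outcome, and $C$ a measured covariate. We call those with $Y=1$ cases and those with $Y=0$ controls. Any further covariates are conditioned on throughout, and every part of the model may depend on them. The outcome model is

$$\operatorname{logit}P(Y=1\mid A=a,C=c)=g(a)+\alpha(c),\qquad g(0)=0, \tag{O}$$

with $g$ and $\alpha$ unknown. Thus $e^{g(a)}$ is the odds ratio comparing exposure $a$ with no exposure. It is a causal odds ratio if the covariates suffice to control confounding. The covariate $C$ may itself be a confounder.

The measurement model is

$$A^*=m_Y(A)+h(Y,C)+U,\qquad U\text{ independent of }(A,C)\text{ given }Y. \tag{M}$$

We set $m_0(a)=a$, which fixes the scale of the exposure. The reporting function of the cases, $m_1=m$, is unknown, continuous and strictly increasing, with $m(0)=0$. The shift $h$ is arbitrary. The distributions $\nu_0$ and $\nu_1$ of $U$ among controls and cases are arbitrary and unrelated, and need not have any moments. Cases may therefore exaggerate or minimize their exposure by an amount that depends on the exposure, and may report with different noise. The continuous-exposure model of VanderWeele and Li (5) has $m(a)=a$ and linear $h$. It is a special case of (M) when its residual satisfies the independence condition.

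Let $\mu_c$ be the distribution of $A$ among controls with $C=c$. By Bayes' rule, (O) is equivalent to the distribution among cases being

$$e^{g(a)}\mu_c(da)/w_c,\qquad w_c=\int e^{g(a)}\mu_c(da),$$

as in the usual theory of case-control studies (13). Let $Q_{yc}$ be the distribution of $A^*$ given $Y=y$ and $C=c$. These distributions are observable in either a cohort or a case-control study. A quantity is *identified* if it takes the same value in every model, within the stated class, that gives the same $Q_{yc}$. For continuous $C$, "every $c$" may be read as "almost every $c$" throughout.

**Identification of the Dose-Response Function**

For the first result we take $A\ge0$ and $m$ unbounded. We also require that the exposure reach zero in every stratum, in one of two ways.

(F1) Some subjects are unexposed: $\mu_c(\{0\})>0$ for every $c$. The function $g$ is bounded on bounded intervals.

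(F2) Every $\mu_c$ has a density that is of bounded variation on bounded intervals and has a positive limit at zero. The functions $g$ and $m$ are twice continuously differentiable on $[0,\infty)$, with $m'>0$.

Condition (F1) is natural for smoking, medication use or occupational exposures. We do not need to know who is unexposed.

We say that the exposure distributions are *complete* if the following holds for every bounded measurable $\Psi$ that vanishes outside a bounded interval: if $\int\Psi\,d\mu_c=0$ for every $c$, then $\Psi=0$ almost everywhere under every $\mu_c$. This is a version of the usual relevance condition of nonparametric instrumental variable analysis (14). It holds for Poisson or exponential exposures whose mean ranges over an interval as $c$ varies. It also holds for $A=\max(0,X)$, with $X$ normal with fixed variance and a mean that ranges over an interval. For an exposure with finitely many levels, it says that the matrix of probabilities $\mu_c(\{a\})$ has rank equal to the number of levels.

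**Theorem 1.** Suppose that (O), (M) and (F1) hold, and that the exposure distributions are complete. If another model satisfying (O), (M) and (F1), with functions $\tilde g$ and $\tilde m$, gives the same distributions $Q_{yc}$, then $\tilde g=g$ and $\tilde m=m$ almost everywhere under every $\mu_c$. The same is true with (F2) in place of (F1).

All proofs are in the Appendix. The theorem says that the true odds ratio is identified over the whole range of the exposure, together with the way in which cases distort their reports. In particular, no combination of shift, noise and nonlinear reporting permitted by (M) can make a null effect look like a real one, or a real effect look null. Completeness is required only of the true model.

The boundary condition cannot simply be dropped. Let $\mu_c$ be gamma with shape $c\in(1,2)$ and rate 1. This family is complete, but satisfies neither (F1) nor (F2). For $0<\beta<1$, the model with $g(a)=\beta a$ and $m(a)=a$ gives the same data as the model with $g=0$ and $m(a)=a/(1-\beta)$.

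Theorem 1 does not assert that the exposure distribution is identified, since some independent noise might be assigned either to $A$ or to $U$. Nonlinearity of $g$ can remove this ambiguity as well.

**Corollary 1.** In Theorem 1, suppose also that $g$ and $\tilde g$ are continuous, that $m$ is linear, and that some $\mu_c$ has support $[0,\infty)$. Suppose there is no $x>0$ such that $g(a+x)=g(a)+g(x)$ for all $a\ge0$. Then every $\mu_c$ is identified. If $P(Y=1\mid C=c)$ is known, so is $P(Y=1\mid A=a,C=c)$.

In a cohort study, risk ratios and risk differences are then identified too.

**Identification and Estimation of a Logistic Regression Coefficient**

Much less is needed when the model is linear. In this section $g(a)=\beta a$ and $m(a)=ba$, with $\beta$ and $b>0$ unknown. The exposure may take any real value, and neither a boundary condition nor completeness is assumed. We consider models in which every

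$$K_c(t)=\log\int e^{ta}\mu_c(da)$$

is finite for all real $t$. Let $D_{cc'}=K_c''-K_{c'}''$. We call $\tau$ a *common period* if $D_{cc'}(t+\tau)=D_{cc'}(t)$ for all $t$, $c$ and $c'$.

**Theorem 2.** (a) If there is no nonzero common period, then $\beta$ and $b$ are identified, whatever the shifts and the error distributions. (b) If $\tau\ne0$ is a common period, then for every $\beta$, $b$, $h$ and $\nu_0$ there is an error distribution $\nu_1$ for which the same data also arise from a model with coefficient $\beta+\tau$.

Normal exposures are the familiar exception, since each $D_{cc'}$ is then constant. For exposures that cannot be negative, the condition takes a simple form.

**Corollary 2.** If the true exposure is bounded below, then there is no nonzero common period if and only if the distributions $\mu_c$ are not all translates of one another.

In particular, suppose the exposure has the same lower limit in all strata. Then the odds ratio is identified as soon as the exposure is associated with $C$ among the controls.

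The reason is easiest to see with two strata, $c=0,1$, when $U$ has a finite moment generating function in both outcome groups. Let $V_{yc}(t)$ be the second derivative of $\log E[e^{tA^*}\mid Y=y,C=c]$. This is the variance of $A^*$ in that group after weighting each subject by $e^{tA^*}$. Put $G_y=V_{y1}-V_{y0}$. Differentiating twice removes the shift $h$, and differencing across strata removes the noise. What remains is $G_0(t)=D_{10}(t)$ and $G_1(t)=b^2D_{10}(bt+\beta)$, so that

$$G_1(t)=b^2G_0(bt+\beta). \tag{S}$$

Both curves are observable. Differential reporting rescales one relative to the other, and the true log odds ratio displaces it.

This suggests an estimator. Let $\hat G_y$ be computed from the weighted sample variances, and let $(\hat\beta,\hat b)$ minimize

$$\int_I\{\hat G_1(t)-b^2\hat G_0(bt+\beta)\}^2\,dt$$

over a compact set $\Theta\subset\mathbb R\times(0,\infty)$. Here $I$ is any fixed compact interval of positive length.

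**Theorem 3.** Suppose that $D_{10}$ has no nonzero period, that $\nu_0$ and $\nu_1$ have everywhere finite moment generating functions, and that the true $(\beta,b)$ is interior to $\Theta$. Suppose independent random samples of sizes $n_{yc}$ are drawn from the four distributions $Q_{yc}$, with each $n_{yc}/n$ tending to a positive limit. Then $\sqrt n(\hat\beta-\beta,\hat b-b)$ converges to a normal distribution with mean zero.

No deconvolution is involved, and the rate is the same whether the noise is rough or very smooth.

**Bounds for a Binary Exposure**

Now let $A$ and $A^*$ be binary, and let $C$ take finitely many values. In place of (M), let the sensitivity $s_y$ and the false positive probability $f_y$ depend arbitrarily on the outcome $y$, but not on $C$, with $f_y<s_y$. Let $\theta=e^{g(1)}$ be the true odds ratio. Assume that each stratum contains both exposed and unexposed controls.

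Write $q_c$ and $p_c$ for the proportions of controls and of cases who report exposure in stratum $c$. Suppose the $q_c$ take at least three values. Label the strata so that $q_1$ is the smallest, $q_3$ is the largest, and $q_1<q_2<q_3$. Define the ratio of slopes

$$R=\frac{(p_2-p_1)/(q_2-q_1)}{(p_3-p_2)/(q_3-q_2)}.$$

**Theorem 4.** If $R=1$ then $\theta=1$. If $R>1$ then $\theta>R$, and if $R<1$ then $\theta<R$.

More precisely, the points $(q_c,p_c)$ lie on a unique curve $T(q)=N(q)/L(q)$, where $N$ and $L$ are affine and $L>0$ on $[q_1,q_3]$. Let $[u,v]$ be the largest interval containing $[q_1,q_3]$ on which $L>0$ and both $q$ and $T(q)$ lie in $[0,1]$. When $R\ne1$, the odds ratios compatible with the data are exactly those between $R$, excluded, and $L(v)/L(u)$, included.

One may thus plot the reported prevalence among cases against that among controls. Misclassification can move or tilt this line, but only a true effect can bend it. The curve is concave for a harmful exposure and convex for a protective one.

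**Differential Measurement Error of the Outcome**

Because the odds ratio is symmetric, all of the results hold with the roles of $A$ and $Y$ exchanged. Let $A$ be binary and correctly measured, as in an unblinded trial, and let $Y^*=m_A(Y)+h(A,C)+U$, with $U$ independent of $(Y,C)$ given $A$. Suppose the ratio of the outcome densities of the exposed and the unexposed is proportional to the same function $e^{g(y)}$ in each stratum. Theorems 1 to 3 then apply to this function, with their conditions placed on the outcome distribution of the unexposed. For a binary outcome, Theorem 4 applies with $p_c$ and $q_c$ the recorded risks among the exposed and the unexposed.

**Example Revisited**

In the supplement study, the two slopes are $0.16/0.18$ and $0.24/0.18$, so $R=2/3$. By Theorem 4 the true odds ratio is below $2/3$, although every observed odds ratio exceeds 1.5. The curve through the three points is

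$$T(q)=0.23+0.72\,\frac{q-0.06}{1.26-q}.$$

Here $u=0$ and $v=0.680$, which gives the sharp bounds $0.46\le\theta<2/3$. The figures were in fact generated with $\theta=0.5$, true control prevalences of 0.2, 0.5 and 0.8, $(s_0,f_0)=(0.66,0.06)$ and $(s_1,f_1)=(0.95,0.23)$.

This calculation treats the percentages as known. With $n$ cases and $n$ controls in each age group, the delta-method standard error of $\log R$ is about $8.9/\sqrt n$, while $\log R=-0.41$. Several thousand subjects per age group would be needed to establish the direction of the effect.

**Discussion**

The results show that non-differential error is not necessary for identification without validation data. It can be replaced by assumptions about a covariate: the covariate must change the exposure distribution, and must leave the odds ratio, the reporting function and the noise unchanged. For a non-binary exposure, the noise must also be independent of the true exposure within outcome groups. These assumptions are substantive. True effect modification by $C$, for example, could bend the curve in Theorem 4. They are partly testable, because (S) equates two functions using only two parameters, and Theorem 4 restricts the data whenever there are four or more strata. Where they are in doubt, the methods here should be used alongside sensitivity analysis (5,6).

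Several ingredients have precedents. Hui and Walter (15) used populations with different prevalences and common error rates to evaluate a pair of diagnostic tests. Eliminating unknown noise by cross-multiplying characteristic functions, and then continuing analytically, is the method of Gassiat et al. (9). Our use of subjects near zero exposure is related to identification at infinity in selection models (16). Second derivatives of log characteristic functions have been used for linear errors-in-variables models (17). Finally, suppose the exposure is normal, $b=1$, and $h$ is a sum of a function of $y$ and a function of $c$. Then the difference in differences of the means of $A^*$ equals $\beta$ times the difference in variances between strata, which is identification through heteroscedasticity in the spirit of Lewbel (12).

Theorem 1 is an identification result, and we have not given an estimator or a rate for the nonparametric function $g$. Its proof uses deconvolution and behavior at a boundary, so the rates may well be slow. Determining them, and finding efficient estimators in the setting of Theorem 3, are natural next steps.

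**Appendix. Proofs**

Quantities from a competing model carry a tilde. We write $*$ for convolution, $\delta_x$ for a point mass, and $m_\#\sigma$ for the image of a measure $\sigma$ under $m$. The distributions of $m_Y(A)$ among controls and cases are

$$\lambda_{0c}=\mu_c,\qquad \lambda_{1c}=w_c^{-1}\,m_\#(e^g\mu_c).$$

Model (M) says that $Q_{yc}=\lambda_{yc}*\delta_{h(y,c)}*\nu_y$.

**Lemma 1.** Suppose two models give the same $Q_{yc}$. Suppose either that all the $\lambda_{yc}$ and $\tilde\lambda_{yc}$ are carried by $[0,\infty)$, or that all have everywhere finite moment generating functions. Then $\lambda_{yc}*\tilde\lambda_{yc'}$ is a translate of $\tilde\lambda_{yc}*\lambda_{yc'}$ for all $y$, $c$ and $c'$.

*Proof.* Convolve the equation $Q_{yc}=\tilde Q_{yc}$ with the equation $\tilde Q_{yc'}=Q_{yc'}$. Both sides of the result contain the factor $\nu_y*\tilde\nu_y$, whose characteristic function is nonzero near the origin. Hence the characteristic functions of

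$$\lambda_{yc}*\tilde\lambda_{yc'}*\delta_{h(y,c)+\tilde h(y,c')}\quad\text{and}\quad\tilde\lambda_{yc}*\lambda_{yc'}*\delta_{\tilde h(y,c)+h(y,c')}$$

agree on an interval. In the first case, their difference is analytic in the upper half-plane and continuous up to the real line. It vanishes identically by Schwarz reflection and the identity theorem. In the second case the difference is entire, and again vanishes. The two measures are therefore equal. ∎

Let $\mathcal M$ be the set of signed measures on $[0,\infty)$ with finite total variation on each bounded interval. It is a commutative ring under convolution. The mass of a convolution at zero is the product of the masses at zero.

**Lemma 2.** If $\rho\in\mathcal M$ and $\rho(\{0\})\ne0$, then $\rho$ has an inverse in $\mathcal M$.

*Proof.* Write $\rho=p(\delta_0-\sigma)$ with $\sigma(\{0\})=0$. Fix $z>0$. By dominated convergence, there is a $t>0$ for which $\int_{[0,z]}e^{-tx}|\sigma|(dx)<1$. This weighted norm is submultiplicative under convolution, so $\sum_{k\ge0}\sigma^{*k}$ converges in total variation on $[0,z]$. As $z$ is arbitrary, $p^{-1}\sum_{k\ge0}\sigma^{*k}$ belongs to $\mathcal M$, and it is the inverse of $\rho$. ∎

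**Proof of Theorem 1.**

*Step 1: the two models differ by a convolution that does not depend on $c$.* Let $\iota$ be $\delta_0$ under (F1), and Lebesgue measure on $[0,\infty)$ under (F2). In either case we can write $\lambda_{yc}=\iota*\rho_{yc}$, with $\rho_{yc}\in\mathcal M$ and $e_{yc}:=\rho_{yc}(\{0\})>0$.

Under (F1), take $\rho_{yc}=\lambda_{yc}$. Under (F2), let $\phi_c$ be the density of $\mu_c$. The density of $\lambda_{1c}$ at $m(a)$ is $e^{g(a)}\phi_c(a)/\{w_cm'(a)\}$, so it too is of locally bounded variation with a positive limit at zero. Define $\rho_{yc}([0,x])$ to be the right-continuous version of the density of $\lambda_{yc}$ at $x$. In both cases

$$e_{1c}=k\,e_{0c}/w_c, \tag{A1}$$

where $k=1$ under (F1) and $k=1/m'(0)$ under (F2). The same statements hold for the competing model.

Fix a stratum $c_0$. By Lemma 1, $\lambda_{yc}*\tilde\lambda_{yc_0}$ is a translate of $\tilde\lambda_{yc}*\lambda_{yc_0}$. The smallest point of the support of each is zero, so they are equal. The factor $\iota$ can be cancelled: under (F2), $\iota*\sigma=0$ implies $\sigma([0,x])=0$ for almost all $x$, and so $\sigma=0$. Cancelling it twice gives

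$$\rho_{yc}*\tilde\rho_{yc_0}=\tilde\rho_{yc}*\rho_{yc_0}.$$

By Lemma 2 we may define $W_y=\tilde\rho_{yc_0}*\rho_{yc_0}^{-1}\in\mathcal M$, which has $W_y(\{0\})>0$. Then, for every $c$,

$$\tilde\lambda_{yc}=W_y*\lambda_{yc},\qquad \tilde e_{yc}=W_y(\{0\})\,e_{yc}. \tag{A2}$$

*Step 2: the direct effect of the covariate on the outcome cancels.* Combining (A1), for both models, with the second part of (A2) gives

$$\frac{\tilde w_c}{w_c}=\frac{\tilde k\,W_0(\{0\})}{k\,W_1(\{0\})}=:\kappa>0,$$

which does not depend on $c$. Put $W=\kappa W_1$. The first part of (A2) gives $\tilde\mu_c=W_0*\mu_c$ and $\tilde w_c\tilde\lambda_{1c}=W*(w_c\lambda_{1c})$. That is, for every $c$,

$$\tilde m_\#\{e^{\tilde g}(W_0*\mu_c)\}=W*m_\#(e^g\mu_c). \tag{A3}$$

*Step 3: completeness gives an identity at each exposure level.* For $a\ge0$, define two elements of $\mathcal M$:

- $S_a$ is the image of $e^{\tilde g(a+x)}W_0(dx)$ under $x\mapsto\tilde m(a+x)$;
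- $S'_a$ is the image of $e^{g(a)}W(dx)$ under $x\mapsto m(a)+x$.

For $z>0$, let $\Psi_z(a)=S_a([0,z])-S'_a([0,z])$. Only values with $a+x\le\tilde m^{-1}(z)$ contribute to the first term. Only values with $a\le m^{-1}(z)$ and $x\le z$ contribute to the second. Since $g$ and $\tilde g$ are bounded on bounded intervals, $\Psi_z$ is bounded and vanishes outside a bounded interval.

Evaluating (A3) on $[0,z]$ and applying Fubini's theorem gives $\int\Psi_z\,d\mu_c=0$ for every $c$. By completeness, $\Psi_z=0$ almost everywhere under every $\mu_c$. Let $E$ be the set of $a$ at which $\Psi_z(a)=0$ for all rational $z>0$. Then $\mu_c(E)=1$ for every $c$, and by right-continuity in $z$,

$$S_a=S'_a\qquad\text{for all }a\in E. \tag{A4}$$

*Step 4: comparison of the lowest atoms.* Let $a\in E$. The measure $S_a$ vanishes on $[0,\tilde m(a))$ and has mass $e^{\tilde g(a)}W_0(\{0\})>0$ at $\tilde m(a)$. The measure $S'_a$ vanishes on $[0,m(a))$ and has mass $e^{g(a)}W(\{0\})>0$ at $m(a)$. Since the two are equal,

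$$\tilde m(a)=m(a),\qquad \tilde g(a)-g(a)=\log\{W(\{0\})/W_0(\{0\})\}.$$

It remains to show that this constant is zero. Under (F1), $0\in E$ and $g(0)=\tilde g(0)=0$. Under (F2), $E$ contains points arbitrarily close to zero, where $g$ and $\tilde g$ are continuous and tend to zero. ∎

**Proof of Corollary 1.** The set $E$ is now dense in $[0,\infty)$, so by continuity $\tilde g=g$ and $\tilde m=m$ everywhere. As $m$ is linear, (A4) shows that the measure $e^{g(a+x)-g(a)}W_0(dx)$ is the same for all $a\in E$.

Let $x$ be in the support of $|W_0|$. By continuity, $g(a+x)-g(a)$ is the same for all $a\in E$, and hence for all $a\ge0$. Taking $a=0$ shows that it equals $g(x)$, so $x=0$ by hypothesis. Thus $W_0$ is a multiple of $\delta_0$. Since $\tilde\mu_c=W_0*\mu_c$ and both are probability measures, $\tilde\mu_c=\mu_c$. Finally, $\alpha(c)=\operatorname{logit}P(Y=1\mid C=c)-\log w_c$. ∎

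**Proof of Theorem 2.** (a) The log moment generating function of $\lambda_{0c}$ is $K_c(t)$, and that of $\lambda_{1c}$ is $K_c(bt+\beta)-K_c(\beta)$. Apply Lemma 1, take log moment generating functions, and differentiate twice. For $y=0$ this gives $\tilde D_{cc'}=D_{cc'}$. For $y=1$ it then gives, for each $D=D_{cc'}$,

$$b^2D(bt+\beta)=\tilde b^2D(\tilde bt+\tilde\beta)\quad\text{for all }t. \tag{A5}$$

Suppose that $\tilde b<b$, and put $r=\tilde b/b$. Then $D(x)=r^2D(rx+\tilde\beta-r\beta)$ for all $x$. Iterating $j$ times gives $D(x)=r^{2j}D(x_j)$, where $x_j$ converges to a fixed point. So every $D_{cc'}$ is identically zero, and every number is a common period, contrary to hypothesis. The case $\tilde b>b$ is symmetric. Hence $\tilde b=b$. By (A5), $\tilde\beta-\beta$ is then a common period, so $\tilde\beta=\beta$.

(b) Fix $c_0$, and let $X_\gamma$ have distribution proportional to $e^{\gamma a}\mu_{c_0}(da)$. Let $\nu_1$ be the distribution of $bX_{\beta+\tau}$. In the competing model keep $\mu_c$, $b$, $\nu_0$ and $h(0,c)$ unchanged. Set $\tilde\beta=\beta+\tau$, and let $\tilde\nu_1$ be the distribution of $bX_\beta$.

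The controls have the same distributions in the two models. For cases in stratum $c$, the second derivatives of the two log moment generating functions of $A^*$ differ by

$$b^2\{D_{cc_0}(bt+\beta)-D_{cc_0}(bt+\beta+\tau)\}=0.$$

The two distributions therefore differ by a translation, which is removed by the choice of $\tilde h(1,c)$. The function $\tilde\alpha$ can be chosen to leave $P(Y=1\mid C=c)$ unchanged. ∎

**Proof of Corollary 2.** Each $K_c'$ is increasing and is bounded below by the lower limit of the exposure. So $K_c''$ is integrable on $(-\infty,0]$, and so is $D_{cc'}$. A continuous function with a nonzero period that is integrable on a half-line is zero. Hence a nonzero common period exists if and only if all the $D_{cc'}$ vanish. This happens if and only if all the $K_c-K_{c'}$ are linear, that is, the $\mu_c$ are translates of one another. ∎

**Proof of Theorem 3.** Write $\eta=(\beta,b)$ for the true value and $D=D_{10}$. Let $X$ have distribution $Q_{yc}$, with moment generating function $M$.

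On any compact interval, $t\mapsto e^{tX}$ is a square-integrable random element of the Sobolev space $H^4$, which embeds continuously in $C^3$. By the central limit theorem in Hilbert space, the empirical moment generating function is root-n consistent and asymptotically Gaussian in $C^3$. The map $M\mapsto(\log M)''$ is differentiable from the positive functions in $C^3$ to $C^1$. By the delta method, $\sqrt n(\hat G_0-G_0,\hat G_1-G_1)$ converges in $C^1\times C^1$, on any compact interval, to a centered Gaussian limit.

The criterion therefore converges uniformly on $\Theta$ to a continuous function that vanishes at $\eta$, by (S). If this function vanishes at $(\tilde\beta,\tilde b)$, then (A5) holds on $I$. It then holds everywhere because $D$ is real-analytic, and the argument following (A5) gives $(\tilde\beta,\tilde b)=\eta$. So $\hat\eta=(\hat\beta,\hat b)$ is consistent.

The gradient of $b^2D(bt+\beta)$ with respect to $(\beta,b)$ is

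$$J(t)=\big(b^2D'(bt+\beta),\ 2bD(bt+\beta)+b^2tD'(bt+\beta)\big)^\top.$$

We claim that $H=\int_IJJ^\top dt$ is nonsingular. Otherwise a nontrivial linear combination of the components of $J$ vanishes on $I$, and so everywhere. If its second coefficient is zero, then $D$ is constant. If not, then $(x-x_0)D'(x)+2D(x)=0$ for some $x_0$ and all $x$. In that case $(x-x_0)^2D(x)$ is constant and vanishes at $x_0$, so $D=0$. Both conclusions contradict the absence of a nonzero period.

With probability tending to one, $\hat\eta$ satisfies the first-order condition. Expand the residual in that condition about $\eta$, and use the uniform convergence of $\hat G_0$ and $\hat G_0'$. This gives

$$\sqrt n(\hat\eta-\eta)=H^{-1}\int_IJ(t)\,\sqrt n\{\hat G_1(t)-b^2\hat G_0(bt+\beta)\}\,dt+o_p(1).$$

By (S), the leading term is a continuous linear functional of $\sqrt n(\hat G_0-G_0,\hat G_1-G_1)$, so it is asymptotically normal with mean zero. ∎

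**Proof of Theorem 4.** Put $\pi(q)=(q-f_0)/(s_0-f_0)$. The true prevalence among controls in stratum $c$ is $\pi(q_c)\in(0,1)$. Hence $p_c=T(q_c)$, where

$$T(q)=f_1+(s_1-f_1)\,\frac{\theta\,\pi(q)}{1+(\theta-1)\pi(q)}. \tag{A6}$$

This is a nonconstant linear-fractional function. Three points therefore determine it, and determine its denominator $L$ up to a positive factor. From (A6), $L$ is positive on $[f_0,s_0]$, $T$ maps $[f_0,s_0]$ increasingly onto $[f_1,s_1]$, and $\theta=L(s_0)/L(f_0)$. It follows that $u\le f_0<q_1$ and $q_3<s_0\le v$. The interval $[u,v]$ is closed because $T$ is unbounded near any zero of $L$.

The slope of the chord of $T$ between $q$ and $q'$ is a positive constant divided by $L(q)L(q')$. So $R=L(q_3)/L(q_1)$. Since $L$ is affine, $R=1$ implies that $L$ is constant and $\theta=1$. Otherwise $L$ is strictly monotone, and $L(s_0)/L(f_0)$ lies on the far side of $R$ from 1 and no further than $L(v)/L(u)$.

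Conversely, take any $f\in[u,q_1)$ and $s\in(q_3,v]$. Set

$$f_0=f,\quad s_0=s,\quad f_1=T(f),\quad s_1=T(s),\quad \theta=L(s)/L(f),$$

with true control prevalences $(q_c-f)/(s-f)$. These are admissible values. The function (A6) built from them has denominator proportional to $L$ and agrees with $T$ at $f$ and at $s$. It therefore equals $T$, and this model reproduces the data. As $f$ and $s$ vary, $L(s)/L(f)$ takes every value in the stated interval. ∎
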